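\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\rd}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\td}{\widetilde}
\newcommand{\br}{\overline}
\newcommand{\brk}[1]{\langle #1\rangle}
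\newcommand{\Cc}{C^\infty_c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Integral formulas via recovery on curves]
{Integral formulas via recovery on curves:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isett, Mao, Oh and Tao constructed solution operators of optimal order and with
prescribed support for underdetermined differential operators satisfying a recovery
on curves condition (RC). They derived (RC) from an algebraic condition (FC) on the
principal symbol. We give a short, self-contained proof of these results. One
nonstationary phase estimate replaces the analysis of singular kernels. The Fredholm
alternative replaces the compactness, duality and approximation arguments. The
Peano--Baker series replaces the weighted ODE estimates. We also prove that (RC)
implies (FC) for variable coefficients. One support assertion in the original
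Bogovskii-type theorem is false as printed. We prove it up to a smooth kernel of
finite rank in general, and exactly under an extension condition which is necessary
for straight segments ending in a convex set.
\end{abstract}

\maketitle

\section{Introduction}

The equation $\dv u=f$ has so many solutions that one can choose where $u$ is
supported and still gain a full derivative. The formulas of Bogovskii \cite{Bog} and
Oh--Tataru \cite{OT} achieve this by averaging solutions carried by segments or rays.
Isett, Mao, Oh and Tao \cite{IMOT} extended both formulas to a large class of
operators with variable coefficients, which includes the adjoints of the Killing and
conformal Killing operators and the linearized Einstein constraint operator.

In this paper we give a simpler proof of their main results,
\cite[Theorems 1.1, 1.2 and 1.11]{IMOT}. We keep their construction, which is to
recover a function along curves and then average, and we replace the arguments that
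justify it. No result of \cite{IMOT} is used.

\subsection{Statement of the results}

Let $\cP$ be an $r_0\times s_0$ matrix of differential operators with smooth
coefficients. Let $\cP^*$ be its formal adjoint for the pairing
$\brk{\varphi,f}=\int\br\varphi\cdot f$, and let $m_K$ be the order of the $K$-th row
of $\cP^*$. Substituting $\xi$ for $\rd$ in the terms of order $m_K$ of that row gives
the $K$-th row $p^*_K(x,\xi)$ of the principal symbol $p^*(x,\xi)$.

For $s\in\R$ and $1<p<\infty$, let $W^{s,p}$ be the Bessel potential space on $\R^d$,
let $W^{s,p}(U)$ be the space of restrictions to $U$ with the quotient norm, and let
$\td W^{s,p}(U)$ be the closure of $\Cc(U)$ in $W^{s,p}$. We abbreviate
$\prod_KW^{s+m_K,p}$ to $W^{s+m,p}$, and similarly for the other spaces. All assertions
below hold for all such $s$ and $p$. We put
\[
 \ker\cP^*=\{Z\in C^\infty(\br U):\cP^*Z=0\text{ in }U\}.
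\]

\subsubsection{Solution operators from (RC)}

Consider curves $\bx(y,y_1,\cdot):[0,1]\to\R^d$ running from $y$ to $y_1$. The
condition (RC) says that $\varphi(y)$ can be computed from the derivatives of
$\cP^*\varphi$ along the curve and those of $\varphi$ at $y_1$. This condition and the
admissibility of $\bx$ are defined in Section~\ref{sec:hyp}.

In the next two theorems, $U\subseteq\R^d$ is open and bounded, $\td U$ is an open
neighborhood of $\br U$ on which $\cP$ is defined, and every $m_K\ge1$. The set $U_1$
is open and nonempty, and $\bx$ is admissible on $\td U\times U_1$. We write
\[
 \Gamma(y)=\bx(\{y\}\times U_1\times[0,1]).
\]

\begin{theorem}[Conic-type operators]\label{thm:conic}
Suppose that (RC) holds on $\td U$ and that $\br U\cap\br{U_1}=\emptyset$.
\begin{enumerate}
\item {\bf Cokernel.} If $Z\in\td W^{-s,p'}(U)$ and $\cP^*Z=0$ in $\td U$, then $Z=0$.
\item {\bf Solution operator.} There is an operator $\cS$ with a locally integrable
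kernel $K$ such that $\supp K(\cdot,y)\subseteq\Gamma(y)$ for every $y\in U$, and
$\cP\cS f=f$ in $U$ for $f\in\Cc(U)$. It is bounded from $\td W^{s,p}(U)$ to
$W^{s+m,p}(U)$.
\item {\bf Representation formula.} The adjoint $\cS^*$ is bounded from
$\td W^{-s-m,p'}(U)$ to $W^{-s,p'}(U)$. For $\varphi\in\td W^{-s,p'}(U)$,
\[
 \varphi=\cS^*\cP^*\varphi,\qquad
 \|\varphi\|_{\td W^{-s,p'}(U)}\lesssim\|\cP^*\varphi\|_{\td W^{-s-m,p'}(U)}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Bogovskii-type operators]\label{thm:bog}
Suppose that $U$ is connected, that (RC) holds on $U$, and that
\begin{equation}\label{eq:star}
 \Gamma(y)\subseteq U\quad\text{for every }y\in U.
\end{equation}
\begin{enumerate}
\item {\bf Cokernel.} The space $\ker\cP^*$ is finite dimensional and equals
$\{Z\in W^{-s,p'}(U):\cP^*Z=0\}$. Restriction to a nonempty open subset of $U$ is
injective on it.
\item {\bf Solution operator.} Let $(Z^A)$ be a basis of $\ker\cP^*$, and let
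$w_A\in\Cc(U_1)$ satisfy $\brk{w_A,Z^{A'}}=\delta_A^{A'}$. There is an operator
$\td\cS:\Cc(U)\to\Cc(U)$, bounded from $\td W^{s,p}(U)$ to $\td W^{s+m,p}(U)$, with
\begin{equation}\label{eq:solve}
 \cP\td\cS f=f-\sum_Aw_A\brk{Z^A,f}.
\end{equation}
Its kernel is locally integrable and has the form
\[
 \td K(x,y)=K_0(x,y)+\sum_{j=1}^nu_j(x)Y_j(y)^*,\qquad
 \supp K_0(\cdot,y)\subseteq\Gamma(y),
\]
where $u_j\in\Cc(U)$ and $Y_j\in\Cc(\R^d)$. Suppose in addition that
\begin{equation}\label{eq:E}\tag{E}
 \text{every smooth solution of $\cP^*Z=0$ on $U_1$ extends to a solution on $U$.}
\end{equation}
Then we may take $u_j\in\Cc(U_1)$, so that
\begin{equation}\label{eq:supp}
 \supp\td K(\cdot,y)\subseteq\br{\Gamma(y)}\quad\text{for every }y\in U.
\end{equation}
\item {\bf Representation formula.} The adjoint $\td\cS^*$ is bounded from
$W^{-s-m,p'}(U)$ to $W^{-s,p'}(U)$. For $\varphi\in W^{-s,p'}(U)$,
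\[
 \varphi-\sum_AZ^A\brk{w_A,\varphi}=\td\cS^*\cP^*\varphi,\qquad
 \Big\|\varphi-\sum_AZ^A\brk{w_A,\varphi}\Big\|_{W^{-s,p'}(U)}
 \lesssim\|\cP^*\varphi\|_{W^{-s-m,p'}(U)}.
\]
\end{enumerate}
\end{theorem}

\subsubsection{The algebraic criterion}

The \emph{finite-dimensional cokernel condition} at a point $x$ is
\begin{equation}\tag{FC}
 p^*(x,\xi)\text{ is injective for every }\xi\in\C^d\setminus\{0\}.
\end{equation}
It is linked to (RC) by a first-order system for a jet of $\varphi$, called a maximal
graded augmented system (Definition~\ref{def:aug}).

\begin{theorem}[(FC) and (RC)]\label{thm:fc}
Let $\cP$ have smooth coefficients on a connected open set $\Omega$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item (FC) holds at every point of $\Omega$.
\item $\cP$ has a maximal graded augmented system on $\Omega$.
\item (RC) holds on every open $\Omega'\Subset\Omega$, for every admissible family on
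which $|y_1-y|$ is bounded.
\end{enumerate}
They imply that the smooth solutions of $\cP^*Z=0$ on $\Omega$ form a finite
dimensional space, and that a solution vanishing on a nonempty open set is zero.
\item If $p^*$ is independent of $x$, these conditions hold if and only if
$\{Z\in C^\infty(\br\Omega):p^*(\rd)Z=0\}$ is finite dimensional.
\end{enumerate}
\end{theorem}

Since (a) involves only $p^*$, it gives (c) for every operator with that principal
symbol. Since (FC) is an open condition in $x$, the conclusions of
Theorems~\ref{thm:conic} and~\ref{thm:bog} hold with (RC) replaced by (FC) on $\br U$.

\begin{remark}[Comparison with the printed statements]\label{rem:compare}
In \cite[Theorem 1.2(2)]{IMOT}, property \eqref{eq:supp} is asserted without
\eqref{eq:E}. That assertion is false (Example~\ref{ex:supp}). For straight segments
and convex $U_1$, it holds exactly when \eqref{eq:E} does (Remark~\ref{rem:nec}).

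We have also made explicit four conventions on which the proofs in \cite{IMOT} rely:
$U$ is bounded, $m_K\ge1$, the curves in \eqref{eq:star} stay in $U$ itself, and (FC)
gives uniform bounds only on compact sets. None of them can simply be omitted
(Example~\ref{ex:conv}). Star-shapedness is phrased in \cite{IMOT} with $\br U$ in
place of $U$. That version implies \eqref{eq:star} whenever $U$ is the interior of
$\br U$, because $\bx(y,\cdot,s)$ is an open map for $s>0$.

In the other direction, the implication from (RC) to (FC) is proved in \cite{IMOT}
only for a principal part with constant coefficients.
\end{remark}

\subsection{What is simpler}

The argument of \cite{IMOT} has three technical parts, and we replace each of them.

\smallskip\noindent{\it Optimal regularization.}
In \cite[Section 4]{IMOT} one inverts $y_1\mapsto\bx$, estimates the derivatives of the
resulting singular kernel, and passes to the symbol by a dyadic decomposition. We
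observe that the symbol of the adjoint is already an oscillatory integral in $y_1$
without critical points (Lemma~\ref{lem:symbol}). The kernel is never computed, and
$y_1\mapsto\bx$ need not be injective.

\smallskip\noindent{\it Removal of the smoothing error.}
In \cite[Section 5.4]{IMOT} this takes a finite rank approximation, a Poincar\'e
inequality proved by contradiction, the Hahn--Banach theorem, mollification and a
Neumann series. We use the Fredholm alternative to make the error exactly of finite
rank (Lemma~\ref{lem:finite}). What remains is linear algebra in $\Cc$, and the
Poincar\'e inequality becomes a consequence.

\smallskip\noindent{\it Estimates along curves.}
In \cite[Sections 6.2--6.3]{IMOT} the bounds in (RC) come from weighted ODE estimates,
a subdivision of the interval and an induction on derivatives. We read them off the
series for the fundamental matrix, whose first terms vanish because of the grading
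(Proposition~\ref{prop:ode}).

\smallskip
Those sections of \cite{IMOT} also track constants and finite regularity. These
refinements are not part of the three theorems, and we do not pursue them.

\subsection{Related works}

The conditions (RC) and (FC) in this generality, graded augmented systems, the averaged
operator and the Duhamel formula of Section~\ref{sec:ode} are taken from \cite{IMOT},
which builds on Reshetnyak \cite{Resh} and Mao--Oh--Tao \cite{MOT}.

Lemma~\ref{lem:symbol} is modeled on Costabel--McIntosh \cite[Theorem 3.2]{CM}. They
treat the de Rham complex with straight segments, where the inner integral is the
Fourier transform of a test function. They also obtain smooth finite dimensional
cohomology from their operators. Correcting a parametrix by the Fredholm alternative is
a standard device of elliptic theory, and the Peano--Baker series is classical.

For constant coefficients, (FC) is known as $\C$-ellipticity. The use of the
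Nullstellensatz to obtain representation formulas from it goes back to Smith
\cite{Smith}; see Diening--Gmeineder \cite{DG} for later developments. Prolongation to
a closed first-order system belongs to the theory of systems of finite type
\cite{Spencer}. Step~1 of Proposition~\ref{prop:null} and the use of exponential
solutions for Theorem~\ref{thm:fc}(2) are as in \cite[Section 7]{IMOT}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions and the textbook facts that we use.
Section~\ref{sec:symbol} proves the symbol estimate, and Section~\ref{sec:int} proves
Theorems~\ref{thm:conic} and~\ref{thm:bog}. Sections~\ref{sec:ode} and~\ref{sec:fc},
which depend only on Section~\ref{sec:prelim}, prove Theorem~\ref{thm:fc}.
Appendix~\ref{sec:ex} justifies Remark~\ref{rem:compare} and is not used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

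Let $W\subseteq\R^d\times\R^d$ be an open set of pairs $(y,y_1)$. We use the
coordinates $(y,z)$ with $z=y_1-y$, so $\rd_y$ is taken at fixed $z$. For a
matrix-valued function $F(y,z,s)$ that is smooth in $(y,z)$ where $z\ne0$, set
\[
 [F]_n=\sum_{|\alpha|+|\beta|\le n}
 \frac{|z|^{|\beta|}\,|\rd_y^\alpha\rd_z^\beta F|}{\alpha!\,\beta!},
\]
using the operator norm. The Leibniz rule gives the pointwise inequality
\begin{equation}\label{eq:mult}
 [FG]_n\le[F]_n[G]_n.
\end{equation}
We write $F=\cO(\rho)$ if for each $n$ there is $C_n$ with $[F]_n\le C_n\rho$ wherever
$z\neq0$ and $0<s\le1$. Thus $\cO(\rho)\cO(\rho')=\cO(\rho\rho')$. The derivative
$\rd_y$ preserves $\cO(\rho)$, and $\rd_z$ maps it to $\cO(\rho/|z|)$.

We put $\brk\xi=(1+|\xi|^2)^{1/2}$. For $X\subseteq\R^d$, we denote by $\cR(X)$ the
class of operators whose kernel lies in $\Cc(\R^d\times\R^d)$ and is supported in
$X\times\R^d$.

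\subsection{The hypotheses}\label{sec:hyp}

\begin{definition}[Admissible curves]\label{def:adm}
A smooth map $\bx:W\times[0,1]\to\R^d$ with $\bx(y,y_1,0)=y$ and $\bx(y,y_1,1)=y_1$ is
\emph{admissible} on $W$ if
\[
 \rd_s\bx=\cO(|z|),\qquad \rd_s\bx\ne0\ \text{ for }z\ne0,\qquad
 |(\rd_z\bx)^{-1}|\le C/s\ \text{ for }s>0.
\]
\end{definition}

For such a family we write
\begin{equation}\label{eq:v}
 \bx=y+sv,\qquad v=\int_0^1(\rd_s\bx)(y,y_1,ts)\ud t=\cO(|z|).
\end{equation}
The function $v$ is smooth on $W\times[0,1]$. The matrix $\rd_zv=\cO(1)$ has a uniformly
bounded inverse, by continuity also at $s=0$. The rule
$\rd(A^{-1})=-A^{-1}(\rd A)A^{-1}$ then gives $(\rd_zv)^{-1}=\cO(1)$.

\begin{definition}[Recovery on curves]\label{def:rc}
We say that (RC) \emph{holds on} an open set $\Omega$ if there are finitely many
$\C^{r_0}$-valued functions $S^{\gamma,K}(y,y_1,s)$, continuous in $s\in[0,1]$, and
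finitely many matrices $b^\alpha\in C^\infty(W)$ with two properties. First,
\begin{equation}\label{eq:S}
 S^{\gamma,K}=\cO(|z|^ks^{k-1}),\qquad k=m_K+|\gamma|.
\end{equation}
Second, for all $\varphi\in\Cc(\Omega)$ and all $(y,y_1)\in W$ with $y\in\Omega$,
\begin{equation}\label{eq:rc}
 \varphi(y)=\sum_{\gamma,K}\int_0^1S^{\gamma,K}(y,y_1,s)\,
 \big(\rd^\gamma(\cP^*\varphi)_K\big)(\bx(y,y_1,s))\ud s
 +\sum_\alpha b^\alpha(y,y_1)\rd^\alpha\varphi(y_1).
\end{equation}
\end{definition}

Both definitions are implied by the quantitative hypotheses of
\cite[Section 5.2]{IMOT}. As in that paper, the smoothness of $b^\alpha$ is needed only
for the Bogovskii-type theorem; there it is part of the hypothesis $(C^\infty)$.

\begin{definition}[Augmented system]\label{def:aug}
Let $N\ge\max(1,m_1,\dots,m_{s_0})$ and $\Phi=(\rd^\alpha\varphi)_{|\alpha|<N}$. A
\emph{maximal graded augmented system} on $\Omega$ is a set of identities
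\begin{equation}\label{eq:aug}
 \rd_i\Phi=B_i\Phi+\sum_{\gamma,K}C_i^{\gamma,K}\rd^\gamma(\cP^*\varphi)_K,
 \qquad i=1,\dots,d,
\end{equation}
valid for all $\varphi\in C^\infty(\Omega)$, with smooth coefficients whose blocks
satisfy
\begin{equation}\label{eq:graded}
 (B_i)_{\alpha\beta}=0\ \text{ if }|\beta|>|\alpha|+1,\qquad
 (C_i^{\gamma,K})_\alpha=0\ \text{ if }|\alpha|<m_K+|\gamma|-1.
\end{equation}
\end{definition}

\subsection{Standard facts}

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $k\ge1$, and suppose that
$|\rd_y^\alpha\rd_\xi^\beta\sigma(y,\xi)|\le C_{\alpha\beta}\brk\xi^{-k-|\beta|}$ for
all $\alpha,\beta$. We then say that
\[
 T\psi(y)=(2\pi)^{-d}\int e^{iy\cdot\xi}\sigma(y,\xi)\widehat\psi(\xi)\ud\xi
\]
is a pseudodifferential operator of order $-k$. Both $T$ and $T^*$ are bounded from
$W^{s,p}$ to $W^{s+k,p}$. In particular, they map $\Cc$ continuously into $C^\infty$.
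For every $y$ we have $T\psi(y)=\int\kappa(y,x)\psi(x)\ud x$, where $\kappa$ is smooth
off the diagonal and $|\kappa(y,x)|\lesssim|x-y|^{1/2-d}$. See
\cite[Chapter VI]{Stein} and \cite[Chapter 13, \S6]{Taylor}.
\item\label{F2} (Fredholm alternative.) If $\cB$ is a compact operator on a Hilbert
space, then $\ker(I-\cB)$ and $\ker(I-\cB^*)$ have the same finite dimension. If this
dimension is zero, $I-\cB$ has a bounded inverse.
\item\label{F3} (Hilbert's Nullstellensatz and basis theorem \cite{AM}.) A polynomial
that vanishes at the common complex zeros of an ideal has a power in that ideal. A
decreasing sequence of algebraic subsets of $\C^n$ is eventually constant.
\end{enumerate}

\section{Symbol bounds for averages over curves}\label{sec:symbol}

\begin{lemma}[Averaging]\label{lem:symbol}
Let $\bx$ be admissible and let $k\ge1$ be an integer. Let $a=\cO(|z|^ks^{k-1})$ be
continuous in $s$ and vanish for $(y,y_1)$ outside a compact subset of $W$. Then
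\[
 \psi\mapsto\int_0^1\!\!\int a(y,z,s)\,\psi(\bx(y,y+z,s))\ud z\ud s
\]
is a pseudodifferential operator of order $-k$.
\end{lemma}

\begin{proof}
By \eqref{eq:v} and Fourier inversion, the symbol is
\[
 \sigma(y,\xi)=\int_0^1\!\!\int a\,e^{is\xi\cdot v}\ud z\ud s.
\]
Let $\ell\ge0$ be an integer, and let $c=\cO(|z|^\ell)$ vanish outside the same compact
set as $a$. We claim that, uniformly in $y$ and $s$,
\begin{equation}\label{eq:nsp}
 \Big|\int c\,e^{i\zeta\cdot v}\ud z\Big|\lesssim\brk\zeta^{-\ell-d},
 \qquad\zeta\in\R^d.
\end{equation}
This is clear for $|\zeta|\le1$. For $|\zeta|>1$, take $\theta\in\Cc(\R^d)$ equal to $1$
on the unit ball, and note that $\theta(|\zeta|z)=\cO(1)$ uniformly in $\zeta$. The part
$\theta(|\zeta|z)c$ of the amplitude contributes $O(|\zeta|^{-\ell-d})$, by its size and
support. For the other part we use the vector field
\[
 X=|\zeta|^{-2}\big((\rd_zv)^{-1}\zeta\big)\cdot\rd_z,\qquad
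 Xe^{i\zeta\cdot v}=ie^{i\zeta\cdot v}.
\]
Its coefficients are $\cO(|\zeta|^{-1})$, so each integration by parts gains a factor
$(|\zeta||z|)^{-1}$. After $\ell+d+1$ of them we obtain the bound
\[
 |\zeta|^{-\ell-d-1}\int_{|z|\ge1/|\zeta|}|z|^{-d-1}\ud z\lesssim|\zeta|^{-\ell-d},
\]
which proves \eqref{eq:nsp}.

Since $v=\cO(|z|)$, the derivative
$\rd_y^\alpha\rd_\xi^\beta(a\,e^{is\xi\cdot v})$ is a finite sum of terms
\[
 s^{k+|\beta|-1}(s\xi)^\mu\,c\,e^{is\xi\cdot v},\qquad
 |\mu|\le|\alpha|,\quad c=\cO(|z|^{k+|\beta|+|\mu|}),
\]
with $c$ independent of $\xi$. Applying \eqref{eq:nsp} with $\zeta=s\xi$ gives
\[
 |\rd_y^\alpha\rd_\xi^\beta\sigma|
 \lesssim\int_0^1s^{k+|\beta|-1}\brk{s\xi}^{-k-|\beta|-d}\ud s
 \lesssim\brk\xi^{-k-|\beta|}.\qedhere
\]
\end{proof}

\section{From (RC) to solution operators}\label{sec:int}

\subsection{The averaged identity}

Assume that (RC) holds on $\Omega$, where $\Omega=\td U$ or $\Omega=U$. Fix real
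functions $\chi\in\Cc(\td U)$ and $\eta\in\Cc(U_1)$ with $\chi=1$ near $\br U$ and
$\int\eta=1$. Define operators $\cS$ and $\cB$ on $\R^d$ through their adjoints:
\begin{align*}
 \cS^*\psi(y)&=\chi(y)\sum_{\gamma,K}\int_0^1\!\!\int\eta(y_1)S^{\gamma,K}(y,y_1,s)
 (\rd^\gamma\psi_K)(\bx(y,y_1,s))\ud y_1\ud s,\\
 \cB^*\varphi(y)&=\chi(y)\sum_\alpha\int\eta(y_1)b^\alpha(y,y_1)
 \rd^\alpha\varphi(y_1)\ud y_1.
\end{align*}
Averaging \eqref{eq:rc} against $\eta$ gives
\begin{equation}\label{eq:avg}
 \chi\varphi=\cS^*\cP^*\varphi+\cB^*\varphi\quad\text{on }\Omega,
 \qquad\varphi\in\Cc(\Omega).
\end{equation}
Integration by parts in $y_1$ shows that $\cB\in\cR(\supp\eta)$.

By Lemma~\ref{lem:symbol}, the $(\gamma,K)$ term of $\cS^*$ is an operator of order
$-m_K-|\gamma|$ applied to $\rd^\gamma\psi_K$. Multiplying its symbol by
$(i\xi)^\gamma$, we see that it has order $-m_K$ as an operator on $\psi_K$. By
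\ref{F1}, the maps
\begin{equation}\label{eq:bdd}
 \cS:W^{s,p}\to W^{s+m,p},\qquad\cS^*:W^{-s-m,p'}\to W^{-s,p'}
\end{equation}
are bounded, and $\cS$ has a locally integrable kernel $K$. The value $\cS^*\psi(y)$ is
zero if $\psi$ vanishes near the curves from $y$ to $\supp\eta$. Therefore, for
$y\in U$ and $f\in\Cc(U)$,
\begin{equation}\label{eq:suppS}
 \supp K(\cdot,y)\subseteq\Gamma(y),\qquad
 \supp\cS f\subseteq\bx(\supp f\times\supp\eta\times[0,1]).
\end{equation}

\subsection{The conic-type operator}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
Let $\varphi\in\Cc(U)$. It vanishes on $U_1$, so the endpoint term in \eqref{eq:avg} is
absent and $\varphi=\cS^*\cP^*\varphi$ on $\td U$. Both sides vanish outside
$\supp\chi$, so this identity holds on $\R^d$. Pairing it with $f\in\Cc(U)$ gives
$\cP\cS f=f$ in $U$. Together with \eqref{eq:bdd} and \eqref{eq:suppS}, this proves (2).

By density and \eqref{eq:bdd}, the identity extends to $\varphi\in\td W^{-s,p'}(U)$ as
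an equality in $W^{-s,p'}(\R^d)$. This gives (3), and hence (1).
\end{proof}

\subsection{The Bogovskii-type operator}

We now assume the hypotheses of Theorem~\ref{thm:bog}. Note that
$U_1\subseteq\Gamma(y)\subseteq U$ for $y\in U$. By \eqref{eq:star} and
\eqref{eq:suppS}, $\cS$ maps $\Cc(U)$ into $\Cc(U)$. The dual of \eqref{eq:avg} is
\begin{equation}\label{eq:param}
 \cP\cS f=f-\cB f,\qquad f\in\Cc(U).
\end{equation}

\begin{lemma}[Error of finite rank]\label{lem:finite}
There are $\cF\in\cR(\supp\eta)$ and $g_j,Y_j\in\Cc(\R^d)$, $1\le j\le n$, with
$\supp g_j\subseteq\supp\eta$, such that
\begin{equation}\label{eq:finite}
 \cP\cS(I+\cF)f=f-\sum_jg_j\brk{Y_j,f},\qquad f\in\Cc(U).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\cB$ is compact on $L^2(\R^d)$. By \ref{F2}, we may choose orthonormal
bases $h_1,\dots,h_n$ of $\ker(I-\cB)$ and $Y_1,\dots,Y_n$ of $\ker(I-\cB^*)$. These
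functions lie in $\Cc(\R^d)$, since $h_j=\cB h_j$ and $Y_j=\cB^*Y_j$. Put
\[
 g_j=\cB Y_j,\qquad\cE=\cB-\sum_jg_j\brk{h_j,\cdot}\in\cR(\supp\eta).
\]
Then $\brk{Y_i,g_j}=\delta_{ij}$, so
\begin{equation}\label{eq:Yh}
 \brk{Y_j,(I-\cE)h}=\brk{h_j,h},\qquad h\in L^2.
\end{equation}
If $(I-\cE)h=0$, then $h$ is orthogonal to $\ker(I-\cB)$ by \eqref{eq:Yh}. Hence
$\cB h=\cE h=h$, and so $h=0$. By \ref{F2}, $I-\cE$ is invertible. Its inverse is
$I+\cF$, where
\[
 \cF=\cE+\cE(I-\cE)^{-1}\cE.
\]
If $e$ is the kernel of $\cE$, the last term has the kernel
$\int e(x,t)\,[(I-\cE)^{-1}e(\cdot,y)](t)\ud t$. Thus $\cF\in\cR(\supp\eta)$. Finally,
$h=(I+\cF)f$ lies in $\Cc(U)$, and \eqref{eq:param} and \eqref{eq:Yh} give
\[
 \cP\cS h=(I-\cE)h-\sum_jg_j\brk{h_j,h}=f-\sum_jg_j\brk{Y_j,f}.\qedhere
\]
\end{proof}

Call an open ball $D\subseteq U_1$ \emph{small} if
$\bx(D\times D\times[0,1])\subseteq U_1$. Since $|\bx-y|\lesssim|y_1-y|$, the small
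balls cover $U_1$.

\begin{lemma}[Solvability in $\Cc$]\label{lem:range}
Let $V=U$ or $V=U_1$. Let $\lambda$ be a linear functional on $\Cc(V)$, not assumed
continuous, that vanishes on $\cP\Cc(V)$. Then $\lambda=\brk{Z,\cdot}$ for a smooth
solution $Z$ of $\cP^*Z=0$ on $V$. If $V=U$, then $Z$ is a linear combination of the
$Y_j|_U$.

Consequently, every $g\in\Cc(V)$ orthogonal to all smooth solutions on $V$ belongs to
$\cP\Cc(V)$.
\end{lemma}

\begin{proof}
If $V=U$, applying $\lambda$ to \eqref{eq:finite} gives
$\lambda(f)=\sum_j\lambda(g_j)\brk{Y_j,f}$.

If $V=U_1$, let $D$ be a small ball and use Lemma~\ref{lem:finite} with $\eta$ supported
in $D$. For $f\in\Cc(D)$ we have $\cS(I+\cF)f\in\Cc(U_1)$ by \eqref{eq:suppS}, so the
same formula holds for these $f$. Thus $\lambda$ is given by a smooth function on each
small ball, and hence on $U_1$ by a partition of unity.

In both cases $\cP^*Z=0$ because $\lambda\circ\cP=0$. The last assertion holds because
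any subspace of a vector space is the common kernel of the linear functionals that
vanish on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bog}]
(1) Let $Z$ be any distributional solution of $\cP^*Z=0$ on $U$. By
Lemma~\ref{lem:range} with $\lambda=\brk{Z,\cdot}$, it lies in the span of the
$Y_j|_U$, which is a finite dimensional subspace of $C^\infty(\br U)$. This proves the
first assertion. By Proposition~\ref{prop:converse} below, (FC) holds on $U$. The
assertion about restrictions therefore follows from Theorem~\ref{thm:fc}(1).

(2) Take $\eta$ supported in a small ball. The kernel of $\cS\cF$ is obtained by
applying $\cS$ to that of $\cF$ in the first variable, so $\cS\cF\in\cR(U_1)$ by
\ref{F1} and \eqref{eq:suppS}. Hence the kernel $K_0$ of $\cS(I+\cF)$ satisfies
$\supp K_0(\cdot,y)\subseteq\Gamma(y)$.

Let $\cW=\sum_Aw_A\brk{Z^A,\cdot}$. Then $\cW^2=\cW$, and $\cW\cP=0$ on $\Cc(U)$. Each
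$g_j-\cW g_j$ lies in $\Cc(U_1)$ and is orthogonal to $\ker\cP^*$, which contains all
solutions on $U$. Lemma~\ref{lem:range} with $V=U$ gives $u_j\in\Cc(U)$ such that
\[
 \cP u_j=g_j-\cW g_j.
\]
Under \eqref{eq:E} we may use $V=U_1$ instead, which gives $u_j\in\Cc(U_1)$. Define
\[
 \td\cS=\cS(I+\cF)+\sum_ju_j\brk{Y_j,\cdot}.
\]
This operator maps $\Cc(U)$ into $\Cc(U)$. By \eqref{eq:finite}, the function
$f-\cP\td\cS f=\sum_j\cW g_j\brk{Y_j,f}$ lies in the range of $\cW$. It therefore equals
$\cW(f-\cP\td\cS f)=\cW f$, which is \eqref{eq:solve}. Since $\td\cS-\cS\in\cR(U)$, the
bounds \eqref{eq:bdd} hold for $\td\cS$ as well. Taking closures of $\Cc(U)$ gives the
stated mapping property.

(3) As $\td\cS$ preserves $\Cc(U)$, the restriction $(\td\cS^*\psi)|_U$ depends only on
$\psi|_U$. So the bound \eqref{eq:bdd} for $\td\cS^*$ passes to the spaces of
restrictions. Pairing \eqref{eq:solve} with $\varphi$ gives the representation formula,
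and the inequality follows from it.
\end{proof}

\section{From the augmented system to (RC)}\label{sec:ode}

\begin{proposition}\label{prop:ode}
Suppose that $\cP$ has a maximal graded augmented system on $\Omega$. Let $\bx$ be
admissible, with $|z|$ bounded on $W$. Then (RC) holds on every open
$\Omega'\Subset\Omega$.
\end{proposition}

\begin{proof}
Multiply $B_i$ and $C_i^{\gamma,K}$ by a function in $\Cc(\Omega)$ equal to $1$ on
$\Omega'$. For $\varphi\in\Cc(\Omega')$, the system \eqref{eq:aug} then holds on all of
$\R^d$. By the chain rule and \eqref{eq:v}, the functions $B_i(\bx)$ and
$C_i^{\gamma,K}(\bx)$ are $\cO(1)$. Put
\[
 M(s)=\sum_i\rd_s\bx^i\,B_i(\bx)=\cO(|z|),\qquad
 G^{\gamma,K}(s)=\sum_i\rd_s\bx^i\,C_i^{\gamma,K}(\bx)=\cO(|z|).
\]
Let $\Pi$ solve $\rd_s\Pi=-\Pi M$ with $\Pi(0)=I$. It is smooth on $W\times[0,1]$, and
\eqref{eq:aug} gives
\[
 \rd_s\big(\Pi\,\Phi(\bx)\big)
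 =\sum_{\gamma,K}\Pi\,G^{\gamma,K}\big(\rd^\gamma(\cP^*\varphi)_K\big)(\bx).
\]
Integrate over $[0,1]$ and take the block with index $0$. The result is \eqref{eq:rc},
with
\[
 S^{\gamma,K}=-\sum_\alpha\Pi_{0\alpha}\,G^{\gamma,K}_\alpha,\qquad
 b^\alpha=\Pi_{0\alpha}(1).
\]

To prove \eqref{eq:S}, we expand $\Pi$ in the Peano--Baker series
\[
 \Pi(s)=\sum_{j\ge0}(-1)^j\int_{0<t_1<\dots<t_j<s}M(t_1)\cdots M(t_j)\ud t.
\]
By \eqref{eq:graded}, the $(0,\alpha)$ block of a product of $j$ factors $M$ vanishes
when $j<|\alpha|$. The simplex has volume $s^j/j!$, so \eqref{eq:mult} gives
\[
 [\Pi_{0\alpha}(s)]_n\le\sum_{j\ge|\alpha|}\frac{(C_n|z|s)^j}{j!}
 \lesssim(|z|s)^{|\alpha|}.
\]
By \eqref{eq:graded} again, only indices with $|\alpha|\ge k-1$ contribute to
$S^{\gamma,K}$, where $k=m_K+|\gamma|$. Hence $S^{\gamma,K}=\cO(|z|^ks^{k-1})$.
\end{proof}

\begin{remark}
The proof uses only the grading. It applies equally to the non-maximal systems of
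\cite[Definition 1.4]{IMOT}, with $|\alpha|$ replaced by the number of derivatives in
the augmented variable.
\end{remark}

\section{(FC) is equivalent to (RC)}\label{sec:fc}

\begin{proposition}\label{prop:null}
If (FC) holds on $\Omega$, then $\cP$ has a maximal graded augmented system on $\Omega$.
\end{proposition}

\begin{proof}
Let $H_N$ be the space of homogeneous polynomials of degree $N$ in $\xi$. For
$N\ge\max(1,m_1,\dots,m_{s_0})$, consider the linear map
\[
 L_N(x):\bigoplus_KH_{N-m_K}\to H_N^{r_0},\qquad
 (q_K)\mapsto\sum_Kq_K\,p_K^*(x,\cdot).
\]

\noindent{\it Step 1: Surjectivity at one point.}
Fix $x$. By (FC), the $r_0\times r_0$ minors of $p^*(x,\cdot)$ have no common zero in
$\C^d\setminus\{0\}$. By \ref{F3}, the ideal they generate contains a power of each
$\xi_i$, and hence every monomial of large degree. If $\Delta$ is one of these minors,
Cramer's rule writes the rows of $\Delta I$ as polynomial combinations of the rows
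$p_K^*$. Taking homogeneous parts, we find that $L_N(x)$ is onto for large $N$.

\smallskip\noindent{\it Step 2: Uniformity in $x$.}
Consider the finite dimensional space of all matrices whose $K$-th row lies in
$H_{m_K}^{r_0}$. Those for which $L_N$ is not onto form an algebraic set. These sets
decrease with $N$, because $H_{N+1}=\sum_i\xi_iH_N$. By \ref{F3} they are eventually
constant, so one $N$ works for all $x\in\Omega$. Then $L_N^*(L_NL_N^*)^{-1}$ is a right
inverse of $L_N$ that is smooth in $x$. It provides smooth column vectors
$c_\alpha^{\gamma,K}$ with
\[
 \xi^\alpha I=\sum_K\sum_{|\gamma|=N-m_K}c_\alpha^{\gamma,K}(x)\,
 \xi^\gamma p_K^*(x,\xi),\qquad|\alpha|=N.
\]

\noindent{\it Step 3: The system.}
The last identity says that, for $|\alpha|=N$, the expression
\[
 \rd^\alpha\varphi-\sum_K\sum_{|\gamma|=N-m_K}
 c_\alpha^{\gamma,K}\rd^\gamma(\cP^*\varphi)_K
\]
involves only derivatives of $\varphi$ of order less than $N$. This gives the equations
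in \eqref{eq:aug} for $\rd_i\rd^\beta\varphi$ with $|\beta|=N-1$. For $|\beta|<N-1$, the
function $\rd_i\rd^\beta\varphi$ is itself a block of $\Phi$. Both kinds of equation
satisfy \eqref{eq:graded}.
\end{proof}

\begin{proposition}\label{prop:converse}
Suppose that (RC) holds on $\Omega$ for one admissible family on $W$. Then (FC) holds at
every $y\in\Omega$ such that $(y,y_1)\in W$ for some $y_1$.
\end{proposition}

\begin{proof}
Suppose that $p^*(y,\xi)\phi=0$ with $\xi\in\C^d\setminus\{0\}$ and $\phi\in\C^{r_0}$.
We show that $\phi=0$ by testing \eqref{eq:rc} with an exponential that decays along
the curve.

\smallskip\noindent{\it Step 1: Choice of a curve.}
We claim that there is $y_1\ne y$ such that the function $v(s)=v(y,y_1,s)$ of
\eqref{eq:v} has no zero on $[0,1]$ and satisfies $\xi\cdot v(0)\ne0$. Since $\rd_zv$ is
invertible, the second property holds on a nonempty open set of $y_1$. For the same
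reason, the zeros of $v(y,\cdot,\cdot)$ lie on countably many smooth curves
$y_1=y_1(s)$. So the first property holds for almost every $y_1$ if $d\ge2$. If $d=1$,
it holds for all $y_1\ne y$, because $\rd_s\bx$ has constant sign. This proves the
claim.

The rows of $p^*$ are homogeneous, so we may multiply $\xi$ by a complex number to
arrange $\xi\cdot v(0)=-1$. Choose $\epsilon\in(0,1)$ with
$\operatorname{Re}(\xi\cdot v)\le-\frac12$ on $[0,\epsilon]$. The arc
$\bx(y,y_1,[\epsilon,1])$ misses $y$. Choose $\theta\in\Cc(\Omega)$ that vanishes near
this arc and has $\theta(y)=1$.

\smallskip\noindent{\it Step 2: The test function.}
Let $\varphi(x)=\theta(x)e^{\tau\xi\cdot(x-y)}\phi$ with $\tau\ge1$. With
$k=m_K+|\gamma|$, we have
\[
 \rd^\gamma(\cP^*\varphi)_K(x)=e^{\tau\xi\cdot(x-y)}
 \big(\tau^k\theta(x)\,\xi^\gamma p_K^*(x,\xi)\phi+O(k\tau^{k-1})\big).
\]
Along the curve, $\theta(\bx)p^*_K(\bx,\xi)\phi=O(s)$. The endpoint term in
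\eqref{eq:rc} vanishes, so \eqref{eq:S} gives
\[
 |\phi|\lesssim\sum_{\gamma,K}\int_0^\epsilon
 s^{k-1}\big(\tau^ks+k\tau^{k-1}\big)e^{-\tau s/2}\ud s\lesssim\tau^{-1}.
\]
Letting $\tau\to\infty$ gives $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fc}]
(1) Propositions~\ref{prop:null} and~\ref{prop:ode} give
(a)$\Rightarrow$(b)$\Rightarrow$(c). Proposition~\ref{prop:converse}, applied to
straight segments in balls, gives (c)$\Rightarrow$(a).

If $\cP^*Z=0$, the jet $\Phi$ of $Z$ satisfies $\rd_i\Phi=B_i\Phi$. By uniqueness for
linear ODEs along paths in $\Omega$, the value of $\Phi$ at any one point determines
$Z$. This proves the last two assertions.

(2) Under (FC), part (1) applied to the principal part shows that the space is finite
dimensional. If (FC) fails, then $p^*(\xi)\phi=0$ for some $\xi\ne0$ and $\phi\ne0$.
The functions $e^{\tau\xi\cdot x}\phi$, $\tau\in\C$, are then linearly independent
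solutions.
\end{proof}

\appendix

\section{Examples concerning the hypotheses}\label{sec:ex}

Throughout this appendix the curves are the segments $\bx=y+s(y_1-y)$, and $D_r$ is the
open disc of radius $r$ about $0$ in $\R^2$.

\begin{example}[Failure of \eqref{eq:supp} without \eqref{eq:E}]\label{ex:supp}
Let $U=D_3$, $U_1=D_1$ and $\cP u=\dv u+a\cdot u$. Here $a$ is a smooth real vector
field, compactly supported in $\{2<|x|<3\}$, whose curl is not identically zero. The
condition (FC) holds everywhere, and all hypotheses of \cite[Theorem 1.2]{IMOT} are
satisfied.

The equation $\cP^*Z=0$ reads $\nabla Z=aZ$. A nonzero solution would vanish nowhere,
and would force the curl of $a$ to be zero. Thus $\ker\cP^*=\{0\}$.

Take $f\in\Cc(D_1)$ with $\int f=1$. If \eqref{eq:solve} and \eqref{eq:supp} both held,
then $u=\td\cS f$ would be supported in $\br{D_1}$, where $a=0$. So $u$ would be a
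compactly supported solution of $\dv u=f$, which contradicts $\int f=1$.

The gap in \cite{IMOT} is in the proof of Theorem 5.21. There Corollary 5.20 is applied
on a subdomain, to data known to be orthogonal only to the solutions on $U$.
\end{example}

\begin{remark}[Necessity of \eqref{eq:E}]\label{rem:nec}
Let $U_1\Subset U$ be convex, and suppose that an operator $\td\cS$ with the mapping
properties in Theorem~\ref{thm:bog} satisfies \eqref{eq:solve} and \eqref{eq:supp}. Let
$Z$ be a smooth solution on $U_1$. By Lemma~\ref{lem:range} with $U_1$ in the role of
$U$, it extends to a smooth function on $\R^d$. For $f\in\Cc(U_1)$, the function
$\td\cS f$ is supported in $\br{U_1}$, where $\cP^*Z=0$. Hence
$\brk{Z,\cP\td\cS f}=0$. By \eqref{eq:solve}, $Z=\sum_AZ^A\brk{w_A,Z}$ on $U_1$, so
\eqref{eq:E} holds.
\end{remark}

\begin{example}[The four conventions]\label{ex:conv}\leavevmode
\begin{enumerate}
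\item \emph{Boundedness of $U$.} Let $\cP=\dv$, let $U$ be a half-space, and let $U_1$
be a ball at positive distance from it. The inequality
$\|\varphi\|_{W^{1,2}}\lesssim\|\nabla\varphi\|_{L^2}$ for $\varphi\in\Cc(U)$ fails by
scaling.
\item \emph{Positive orders.} The operator $\cP=I$ satisfies (FC), but its inverse has
no locally integrable kernel.
\item \emph{Curves inside $U$.} Let $\cP=\dv$, $U=D_3\setminus(\{2\}\times[-1,1])$ and
$U_1=D_1$, so that $\br U$ is convex. Let $f$ have integral $1$ and be supported close
to $(5/2,0)$. A field $u\in\td W^{1,2}(U)$ supported in the convex hull of
$\supp f\cup\br{U_1}$ has zero trace on the whole line $x^1=2$. It therefore cannot
satisfy $\dv u=f$ in $\{x^1>2\}$.
\item \emph{(FC) up to the boundary.} On $U=(0,1)$, the operator
$\cP^*\varphi=x\varphi'-\frac12\varphi$ satisfies (FC). It annihilates $\sqrt x$, which
lies in $L^2(U)$ but not in $C^\infty(\br U)$.
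\end{enumerate}
\end{example}

\end{document}
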